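\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ti}{\widetilde}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Loss of smoothness and quermassintegral inequalities]
{Loss of smoothness and quermassintegral inequalities for $(\al,k)$-convex hypersurfaces}
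\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a paper of Hu and Ivaki states that the flow
\[
\dot x=\Big(\frac1F-\ip{x}{\nu}\Big)\nu,\qquad
F=\frac{E_k(\ka+\al)}{E_{k-1}(\ka+\al)}-\al,
\]
deforms every star-shaped, $(\al,k)$-convex hypersurface of $\bbR^{n+1}$ smoothly into a sphere. We first show that this statement is false: for all $\al>0$ and $2\le k\le n-1$ there are explicit initial data whose curvature blows up in finite time. We give a short proof of convergence under one additional hypothesis.

We then use a different deformation to prove the associated quermassintegral inequalities for star-shaped, weakly $(\al,k)$-convex hypersurfaces on which $|x|<1/(4k\al)$. We do not settle these inequalities in full generality.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The flow}
Let $\Omega\subset\bbR^{n+1}$ be a bounded domain with smooth, connected boundary $\cM$, outer unit normal $\nu$ and principal curvatures $\ka_1\ge\dots\ge\ka_n$. We call $\cM$ star-shaped if $u:=\ip{x}{\nu}>0$. Write $E_j$ for the elementary symmetric polynomials, normalized by $E_j(1,\dots,1)=1$, and $\Ga_k=\{E_1,\dots,E_k>0\}$. The normalized quermassintegrals are $\ti W_0=\operatorname{Vol}(\Omega)/(n+1)$ and
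\[
\ti W_j=\frac{1}{(n+1)(n+1-j)}\int_{\cM}E_{j-1}(\ka)\,d\mu,\qquad 1\le j\le n.
\]
A number added to a vector is added to each entry. For $\al\ge0$ and $1\le k\le n-1$ put
\[
Q=\frac{E_k}{E_{k-1}},\qquad \hat\ka=\ka+\al,\qquad F=Q(\hat\ka)-\al.
\]
As in \cite{HI24}, $\cM$ is \emph{$(\al,k)$-convex} if $\hat\ka\in\Ga_k$ and $F>0$ everywhere. For $\al=0$ this is $k$-convexity. For $\al>0$ the closure of this condition is $\hat\ka\in\Ga_k$, $F\ge0$, and then $\cM$ is called \emph{weakly $(\al,k)$-convex}. With $\beta_i=\binom{k-1}{i}\al^i$, set
\[
\cA=\cA_{\al,k}=\sum_{i=0}^{k-1}\beta_i\ti W_{k-i},\qquad
\cB=\cB_{\al,k}=\sum_{i=0}^{k-1}\beta_i\ti W_{k+1-i}.
\]

Hu and Ivaki \cite[Thm.~1.1]{HI24} state that for all star-shaped, $(\al,k)$-convex initial data, the flow
\begin{equation}\label{flow}
\dot x=\Big(\frac1F-u\Big)\nu
\end{equation}
has a star-shaped, $(\al,k)$-convex solution for all time, converging smoothly to a sphere with the same value of $\cA$. No proof of this statement at full strength is possible.

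\begin{thm}\label{thm-counter}
Let $\al>0$ and $2\le k\le n-1$. There is a smooth, closed, star-shaped, $(\al,k)$-convex hypersurface in $\bbR^{n+1}$ for which the maximal solution of \eqref{flow} exists only for a finite time and has unbounded curvature.
\end{thm}

\begin{rem}
The error in \cite{HI24} is in the curvature estimate, Lemma~3.8. The evolution equation of $\ka_1$ contains the term $-(F+F^{ij}h_{ij})\ka_1^2/F^2$, and the part involving $F^{ij}h_{ij}$ is discarded. This requires $F^{ij}h_{ij}\ge0$, whereas only $F^{ij}h_{ij}\le F$ is available. For instance, let $n=3$, $k=2$, $\al=3$ and $\ka=(L,-1,-1)$. As $L\to\infty$ we have $F=\frac{L-5}{L+7}\to1$ and $F^{ij}h_{ij}\to-2$, so the term is asymptotic to $+\ka_1^2$.
\end{rem}

The following corrected statement holds.

\begin{thm}\label{thm-flow}
Let $\al\ge0$, $1\le k\le n-1$, and let $\cM_0$ be star-shaped and $(\al,k)$-convex. If the maximal star-shaped, $(\al,k)$-convex solution of \eqref{flow} has bounded curvature, then it exists for all time and converges smoothly to the origin-centred sphere with the same value of $\cA$. The curvature is bounded whenever
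\begin{equation}\label{hyp}
(k-1)\,\al\max_{\cM_0}|x|<2\min_{\cM_0}uF.
\end{equation}
\end{thm}

For $\al=0$ the condition \eqref{hyp} is automatic, and the result is due to Gerhardt \cite{Ger90} and Urbas \cite{Urb90}. Our evolution equations and the test function $\ka_1/u$ are those of \cite{HI24}. The rest is shorter. One inequality for $u-c/F$ bounds both $u$ and $F$ from below, and the strong maximum principle replaces the integral and centring arguments.

Theorem~\ref{thm-counter} uses an idea of Andrews, McCoy and Zheng \cite[Thm.~1, Cor.~1]{AMZ13}: continue the equation past a vanishing radius of curvature, and then perturb the initial data. Ivaki \cite{Iva19} applied it to expanding flows, and \cite[Sec.~6]{GRW15} contains a related elliptic example. These works use the support function of a convex body. Our examples are not convex, and we use parallel hypersurfaces instead.

\subsection{Quermassintegral inequalities}
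Let $B_R$ be the ball of radius $R$ about the origin, and define $f=f_{\al,k}$ on $(0,\infty)$ by $f(\cA(B_R))=\cB(B_R)$. In \cite[Thm.~1.2]{HI24}, the convergence of \eqref{flow} is used to deduce
\begin{equation}\label{ineq}
\cB_{\al,k}(\Omega)\ge f_{\al,k}\big(\cA_{\al,k}(\Omega)\big)
\end{equation}
for star-shaped, $(\al,k)$-convex boundaries, and for weakly $(\al,2)$-convex ones when $k=2$. Theorem~\ref{thm-counter} invalidates that deduction. We prove the following by another route.

\begin{thm}\label{thm-ineq}
Let $1\le k\le n-1$. Suppose that $\cM=\partial\Omega$ is star-shaped and weakly $(\al_0,k)$-convex, where
\begin{equation}\label{size}
0<4k\al_0\max_{\cM}|x|<1.
\end{equation}
Then for every $\al\ge\al_0$ we have $\cA_{\al,k}(\Omega)>0$, and \eqref{ineq} holds, with equality only if $\Omega$ is a ball.
\end{thm}

This covers all star-shaped, weakly $k$-convex hypersurfaces for every $\al>0$. It also covers the examples of Theorem~\ref{thm-counter}, and it includes the weak case for every $k$. It falls short of \cite[Thm.~1.2]{HI24} because of \eqref{size}, and we do not know whether that condition can be removed.

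For $\al=0$, \eqref{ineq} is the inequality of Guan and Li \cite{GL09}, recently extended to $k$-convex spiral-star-shaped domains by Li \cite{Li26}. To prove Theorem~\ref{thm-ineq} we deform $\cM$ into a $k$-convex hypersurface by a flow in which the shift $\al$ is replaced by a linear function of $\nu$. This restores the good sign in the curvature estimate. The Poincar\'e type inequality of \cite{HI24} does not depend on the flow and is not affected.

\section{Preliminaries}
\subsection{Elementary symmetric functions}
We use the following classical facts; see \cite{Gua14,HS99}. Newton's inequality $E_{j-1}E_{j+1}\le E_j^2$ holds on $\bbR^n$. Where $E_j\ne0$, equality forces all entries to agree. On $\Ga_k$ the function $Q$ is concave and one-homogeneous, with positive derivatives $Q^{ii}$. The same holds for $Q$ as a function of symmetric matrices. Differentiating $Q$ and applying Newton's inequality gives
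\begin{equation}\label{Q}
\begin{gathered}
T:=\sum_iQ^{ii}=k-(k-1)\frac{E_kE_{k-2}}{E_{k-1}^2}\in[1,k],\\
\sum_iQ^{ii}\la_i^2=(n+1-k)Q^2-(n-k)\frac{E_{k+1}}{E_{k-1}}\ge Q^2.
\end{gathered}
\end{equation}
Also $E_j/E_{j-1}\ge Q$ on $\Ga_k$ for $j\le k$. Hence (weak) $(\al,k)$-convexity implies (weak) $(\al,j)$-convexity, and for $c>0$
\begin{equation}\label{compact}
\{\la\in\Ga_k:\ Q(\la)\ge c,\ \max_i\la_i\le C\}\quad\text{is compact.}
\end{equation}

Put $P_j=\sum_i\beta_iE_{k-1+j-i}(\ka)$ and $\hat E_j=E_j(\hat\ka)$. The binomial theorem gives
\[
P_0=\hat E_{k-1},\qquad P_1=\hat E_k-\al\hat E_{k-1},\qquad
P_2=\hat E_{k+1}-2\al\hat E_k+\al^2\hat E_{k-1}.
\]
Thus $P_1^2-P_0P_2=\hat E_k^2-\hat E_{k-1}\hat E_{k+1}$. For $\hat\ka\in\Ga_k$ it follows that
\begin{equation}\label{newton}
P_0>0,\qquad P_1=FP_0,\qquad P_2\le FP_1,
\end{equation}
and the last inequality is strict except at umbilic points.

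\subsection{Variation formulas}
We write $h$ for the Weingarten map, and $\nabla$ and $D$ for the induced and Euclidean connections. We abbreviate $\frac1{n+1}\int_{\cM}\phi\,d\mu$ to $\int\phi$. Along $\dot x=V\nu$ one has \cite{Ger06,Rei73}
\begin{equation}\label{var}
\begin{gathered}
\partial_t\nu=-\nabla V,\qquad \partial_tu=V-\ip{x}{\nabla V},\qquad
\partial_th=-\nabla^2V-Vh^2,\\
\frac{d}{dt}\ti W_j=\int E_jV.
\end{gathered}
\end{equation}
So the derivatives of $\cZ:=\sum_i\beta_i\ti W_{k-1-i}$, $\cA$ and $\cB$ are $\int P_0V$, $\int P_1V$ and $\int P_2V$. Applied to dilations, \eqref{var} gives Minkowski's formulas
\begin{equation}\label{mink}
(n+1-j)\ti W_j=\int uE_j,\qquad \int P_0=\int uP_1,\qquad \int P_1=\int uP_2.
\end{equation}
The Codazzi equations give
\begin{equation}\label{hess}
\nabla_i\nabla_j\nu=\nabla h_{ij}-(h^2)_{ij}\nu,\qquad
\nabla^2u=\nabla_{x^\top}h+h-uh^2.
\end{equation}
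Let $a$ be a function on $\cM$ with $\ka+a\in\Ga_k$, and let $e_1$ be a unit eigenvector for $\ka_1$. Simons' identity and the concavity of $Q$ yield
\begin{equation}\label{simons}
\nabla_1\nabla_1Q(\ka+a)\le Q^{ij}\nabla_i\nabla_jh_{11}
+Q^{ij}(h^2)_{ij}\ka_1-Q^{ij}h_{ij}\ka_1^2+T\nabla_1\nabla_1a.
\end{equation}
As usual, at a maximum of $\ka_1/u$ we compute with $h_{11}/u$.

\subsection{Parabolic theory}
Besides the maximum principle we use two standard results.
\begin{itemize}
\item[(S)] Let the normal speed be a smooth function of $(x,\nu,h,t)$ whose derivative in $h$ is negative definite along a closed immersed hypersurface. Then the flow has a unique smooth solution on some interval $[0,t_0]$. Smoothly nearby initial data have solutions on the same interval, and these depend continuously in $C^2$ on the data. See \cite[Sec.~2.5]{Ger06} and \cite[Ch.~8]{Lun95}.
\item[(R)] Let $r$ solve $\partial_tr=G(\bar\nabla^2r,\bar\nabla r,r,z,t)$ on $\mathbb S^n$, where $G$ is smooth, strictly parabolic and convex in $\bar\nabla^2r$. If the arguments on which $G$ depends stay in a compact subset of its domain, then all derivatives of $r$ are uniformly bounded and the solution can be continued. This is Krylov's estimate \cite[Sec.~5.5]{Kry87} followed by Schauder theory.
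\end{itemize}
The reciprocal of a positive concave function is convex. Hence (R) applies to the radial functions of the flows in Sections~\ref{sec-flow} and~\ref{sec-deform}.

\section{Loss of smoothness}
In this section we prove Theorem~\ref{thm-counter}. A dilation by a factor $\ell$ turns solutions of \eqref{flow} for $\al$ into solutions for $\al/\ell$. It therefore suffices to treat one value of $\al$. We take
\[
\al=\tfrac32km,
\]
where $m\in(0,\frac12]$ is small and will be fixed in Lemma~\ref{lem-data}.

Use coordinates $x=(x_0,x_1,y)\in\bbR\times\bbR\times\bbR^{n-1}$. For $0<\ep\le1$ define $s$ and $p$ by
\[
x_0=s+\tfrac m2|y|^2,\qquad x_1=p^5+\ep p,
\]
and let
\[
\cM^\ep=\{\Psi=1\},\qquad \Psi=s^2+|y|^4+\tfrac56p^6+\tfrac\ep2p^2.
\]
As $\ep\to0$, these hypersurfaces form a ridge of infinite curvature along $\{x_1=0\}$.

\begin{lemma}\label{lem-data}
If $m$ is small, then every $\cM^\ep$ is star-shaped and $(\al,k)$-convex. Moreover $\ka_n\ge-m$, $\ka_2\le C$ and $F\ge c>0$, with constants independent of $\ep$.
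\end{lemma}

\begin{proof}
Differentiating with respect to $x$ gives
\begin{equation}\label{Psi}
\begin{gathered}
D\Psi=\big(2s,\ p,\ (4|y|^2-2ms)y\big),\\
D^2\Psi=2\,ds^2+\frac{dx_1^2}{5p^4+\ep}+D^2|y|^4-2ms\,|dy|^2.
\end{gathered}
\end{equation}
On $\cM^\ep$ we have $|s|,|y|\le1$ and $p^4\le\frac65$, and
\[
\ip{x}{D\Psi}=2s^2-ms|y|^2+4|y|^4+p^6+\ep p^2\ge\Psi=1.
\]
So $\cM^\ep$ is smooth, closed and star-shaped, and $c\le|D\Psi|\le6$.

The second fundamental form is the restriction of $D^2\Psi/|D\Psi|$ to the tangent space. Since $|D\Psi|\ge2|s|$, we get $\ka_n\ge-m$. The form is uniformly bounded on $\{dx_1=0\}$, so $\ka_2\le C$. Each tangent space contains a unit vector with $dy=0$, and on such a vector $D^2\Psi\ge\frac17$. Hence $\ka_1\ge\frac1{42}$.

It follows that $\hat\ka$ has positive entries and
\[
Q(\hat\ka)\ge(\al-m)\,Q\Big(\frac1{42(\al-m)},1,\dots,1\Big).
\]
As $m\to0$ the last factor tends to $\frac k{k-1}$, which exceeds $\frac{\al}{\al-m}=\frac{3k}{3k-2}$. Thus $F\ge c>0$ once $m$ is fixed small enough.
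\end{proof}

Let $\cN^\ep$ be the parallel hypersurface $z=x+\nu$. It has unit normal $\nu$ and principal curvatures $\la_i=\ka_i/(1+\ka_i)\in[-1,1)$. If $\cM_t$ solves \eqref{flow} and $\ka_n>-1$, then its parallel hypersurfaces solve
\begin{equation}\label{parallel}
\ip{\dot z}{\nu}=\frac1{\ti F(\la)}-\ip{z}{\nu}+1,\qquad
\ti F(\la):=F\Big(\frac{\la_1}{1-\la_1},\dots,\frac{\la_n}{1-\la_n}\Big).
\end{equation}
Multiplying $P_1$ and $P_0$ by $\prod_i(1-\la_i)$ expresses $\ti F$ as a quotient of symmetric polynomials in $\la$. We use this quotient to define $\ti F$ also when $\la_1\ge1$.

\begin{lemma}\label{lem-parallel}
As $\ep\to0$, $\cN^\ep$ converges smoothly to a closed immersed hypersurface $\cN^0$. Near $\cN^0$, the equation \eqref{parallel} is smooth and strictly parabolic.
\end{lemma}

\begin{proof}
In the variables $(s,p,y)$, the sets $\{\Psi=1\}$ form a smooth family of closed hypersurfaces for $0\le\ep\le1$. On this family $x$ and $\nu=D\Psi/|D\Psi|$ are smooth, by \eqref{Psi}. For $\ep=0$, the kernel of $dx$ is nontrivial only at $p=0$. There it is spanned by $\partial_p$, and $d\nu(\partial_p)\ne0$. The inequalities $|dx(v)|\le2|dz(v)|$ and $|d\nu(v)|\le|dz(v)|$ hold for $\ep>0$ because $\ka_n\ge-\frac12$, and they pass to the limit. So $z$ is an immersion for $\ep=0$ too.

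At points of $\cN^0$ with $\la_1<1$, the second claim follows from Lemma~\ref{lem-data}. Consider a point with $\la_1=1$. There $\hat\ka_2,\dots,\hat\ka_n$ are finite and positive. Let $E_j'$ be their normalized elementary symmetric polynomials. The function
\[
\eta=\frac1{\hat\ka_1}=\frac{1-\la_1}{\la_1+\al(1-\la_1)}
\]
is smooth near $\la_1=1$, where it vanishes and has derivative $-1$. From $n\hat E_j=j\hat\ka_1E'_{j-1}+(n-j)E'_j$ we obtain
\begin{equation}\label{ridge}
\ti F+\al=\frac{kE'_{k-1}+(n-k)\eta E'_k}{(k-1)E'_{k-2}+(n-k+1)\eta E'_{k-1}}.
\end{equation}
At $\eta=0$ the denominator is positive, and $\ti F\ge c$ by Lemma~\ref{lem-data}. The derivatives in $\hat\ka_2,\dots,\hat\ka_n$ are those of $\frac k{k-1}E'_{k-1}/E'_{k-2}$, so they are positive. The derivative in $\eta$ has the sign of
\[
(k-1)(n-k)E'_kE'_{k-2}-k(n-k+1)(E'_{k-1})^2,
\]
which is negative by Newton's inequality. Hence $\partial\ti F/\partial\la_i>0$ for all $i$.
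\end{proof}

By (S), for all small $\ep\ge0$ the equation \eqref{parallel} has a solution $\cN_t^\ep$ starting from $\cN^\ep$, on a common interval $[0,t_0]$. We may assume that $\la_n\ge-2$ on all these solutions.

\begin{lemma}\label{lem-cross}
For all small $t>0$, $\cN_t^0$ has a principal curvature greater than $1$.
\end{lemma}

\begin{proof}
By uniqueness, $\cN^0_t$ keeps the $O(n-1)$ symmetry in $y$. The fixed curve $\{y=0\}$ is therefore a planar line of curvature with normal $\nu$. Near $(s,p,y)=(1,0,0)$ and $t=0$ its curvature $\la_1$ is close to $1$. So we can parametrize it by the angle $\theta$ with $\nu=(\cos\theta,\sin\theta,0)$.

In this parametrization $\sigma=\ip{z}{\nu}-1$ satisfies $\partial_t\sigma=1/\ti F-\sigma$. Thus $R:=\sigma_{\theta\theta}+\sigma=1/\la_1-1$ satisfies
\begin{equation}\label{R}
\partial_tR=(1/\ti F)_{\theta\theta}+1/\ti F-R.
\end{equation}
At $t=0$ we have $\tan\theta=p/(2s)$ and $R\cos\theta=\partial_\theta x_1=5p^4\partial_\theta p$. Hence $R$ and $\eta=R/(1+\al R)$ are $O(\theta^4)$. By \eqref{Psi},
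\[
\ka_2=\dots=\ka_n=-\frac{2ms}{|D\Psi|}=-m\cos\theta
\]
along the curve. Now \eqref{ridge} gives
\[
\ti F=\frac k{k-1}(\al-m\cos\theta)-\al+O(\theta^4)
=\frac{km}{2(k-1)}(1+\theta^2)+O(\theta^4).
\]
By \eqref{R}, at $\theta=t=0$ we have $R=0$ and $\partial_tR=-\frac{2(k-1)}{km}<0$. So $\la_1>1$ at $\theta=0$ for small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
By Lemma~\ref{lem-cross} and (S), there are $t_1\in(0,t_0]$ and $\ep>0$ such that $\cN^\ep_{t_1}$ has a principal curvature greater than $1$. Suppose that \eqref{flow} has a smooth $(\al,k)$-convex solution $\cM_t$ on $[0,t_1]$ with $\cM_0=\cM^\ep$.

As long as $\ka_n>-1$, the parallel hypersurface of $\cM_t$ solves \eqref{parallel}, and so it equals $\cN_t^\ep$ by uniqueness. Then $\la_n\ge-2$ gives $\ka_n\ge-\frac23$. The condition $\ka_n>-1$ therefore persists up to $t_1$. Consequently all principal curvatures $\ka_i/(1+\ka_i)$ of $\cN^\ep_{t_1}$ are less than $1$, a contradiction.

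So the maximal time of existence is finite. The curvature is then unbounded by Theorem~\ref{thm-flow}, which we prove next.
\end{proof}

\section{Regularity estimates and convergence}\label{sec-flow}
Consider a star-shaped, $(\al,k)$-convex solution of \eqref{flow}. Evaluate $Q^{ij}$ and $T$ at $\hat\ka$, and put
\[
\cL=\partial_t-\frac{Q^{ij}}{F^2}\nabla_i\nabla_j-\ip{x}{\nabla\,\cdot\,},\quad
p=\frac{Q^{ij}(h^2)_{ij}}{F^2}-1,\quad q=1-\frac{Q^{ij}h_{ij}}F.
\]
By \eqref{Q}, $Q^{ij}(h^2)_{ij}\ge Q^2-2\al Q+\al^2=F^2$. Also $Q^{ij}h_{ij}=F-\al(T-1)$. Hence
\begin{equation}\label{pq}
p\ge0,\qquad 0\le q\le\frac{(k-1)\al}F.
\end{equation}

\begin{lemma}\label{lem-evol}
Along \eqref{flow},
\[
\cL\frac1F=\frac{p+q}F,\qquad \cL u=pu+\frac qF,\qquad
\cL h_{11}\le(p+2)\ka_1-(2-q)\frac{\ka_1^2}F.
\]
\end{lemma}

\begin{proof}
By \eqref{var} and \eqref{hess},
\[
\partial_th=-\nabla^2\frac1F+\nabla_{x^\top}h+h-\frac{h^2}F.
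\]
Contracting with $-F^{-2}Q^{ij}$ gives the first formula. The third follows from $-\nabla^2(1/F)\le F^{-2}\nabla^2F$ and \eqref{simons} with $a=\al$. For the second, combine
\begin{align*}
\partial_tu&=F^{-1}-u+F^{-2}\ip{x}{\nabla F}+\ip{x}{\nabla u},\\
Q^{ij}\nabla_i\nabla_ju&=\ip{x}{\nabla F}+(1-q)F-(p+1)F^2u.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-flow}]
Origin-centred spheres are stationary, so $\max_{\cM_t}|x|$ is nonincreasing. Let $\rho$ be its initial value, and let $c=\min_{\cM_0}uF$. At the point of $\cM_0$ nearest to the origin we have $uF\le1$, so $c\le1$. By Lemma~\ref{lem-evol} and \eqref{pq},
\[
\cL\frac1F\ge0,\qquad
\cL\Big(u-\frac cF\Big)=p\Big(u-\frac cF\Big)+(1-c)\frac qF\ge p\Big(u-\frac cF\Big).
\]
The maximum principle gives
\begin{equation}\label{chain}
\frac{c}{\max_{\cM_0}F}\le\frac cF\le u\le|x|\le\rho.
\end{equation}
This bounds the radial function in $C^1$, and it bounds $|x|$, $u$ and $F$ above and below by positive constants.

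Under \eqref{hyp} we have $q\le(k-1)\al\rho/c<2$. At a spatial maximum of $w=\ka_1/u$, Lemma~\ref{lem-evol} gives
\[
\partial_tw\le2w-(2-q)\frac uFw^2.
\]
So $\ka_1$ is bounded, and since $\hat\ka\in\Ga_1$, so are all the $\ka_i$.

Now assume only that the curvature is bounded. By \eqref{chain}, \eqref{compact} and (R), the solution exists for all time, with all derivatives bounded. Let $r_\infty=\lim_{t\to\infty}\max_{\cM_t}|x|$. For any $t_i\to\infty$, a subsequence of the flows $\cM_{t_i+t}$ converges smoothly to a solution with $\max|x|\equiv r_\infty$. This solution touches the stationary sphere $\partial B_{r_\infty}$ from inside at every time. By the strong maximum principle it is that sphere. Hence $\cM_t\to\partial B_{r_\infty}$ smoothly. Finally, \eqref{newton} and \eqref{mink} give
\begin{equation}\label{mono}
\frac{d\cA}{dt}=\int(P_0-uP_1)=0,\qquad
\frac{d\cB}{dt}=\int\Big(\frac{P_2}F-P_1\Big)\le0,
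\end{equation}
and the first identity determines $r_\infty$.
\end{proof}

By \eqref{mono}, the inequality \eqref{ineq} holds under \eqref{hyp}. In particular it holds with $\al=0$ for all star-shaped, $k$-convex hypersurfaces. This is the argument of \cite{GL09}.

\section{Deformation to \texorpdfstring{$k$}{k}-convex hypersurfaces}\label{sec-deform}
In this section $\cM=\partial\Omega$ is star-shaped and weakly $(\al,k)$-convex, $\rho=\max_{\cM}|x|$, and $0<4k\al\rho<1$. Define a smooth vector field on $\bbR^{n+1}\setminus\{0\}$ by
\[
X(sx)=\frac\al s\,\nu(x),\qquad x\in\cM,\ s>0.
\]
Then $|X|\le\al\rho/|x|$, and $|X|\le\al$ outside $\Omega$. Let $K=\overline{B}_{2\rho}\setminus\Omega$ and fix $0<\de<\min_K|X|$. For $0<\tau\le\frac13$, consider the flow
\begin{equation}\label{aux}
\dot x=V\nu,\qquad V=\frac\tau\Phi,\qquad
\Phi=Q(\ka+a)-|X|+\de,\qquad a=(1-t)\ip{X}{\nu},
\end{equation}
starting from $\cM$. At $t=0$ we have $a=\al$ and $\Phi=F+\de>0$.

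\begin{lemma}\label{lem-aux}
The flow \eqref{aux} has a smooth star-shaped solution on $[0,1]$ with $\ka+a\in\Ga_k$, $\Phi>0$ and $|x|\le\rho e^{2\tau}$. Its area and curvature are bounded independently of $\tau$. In particular $\cM_1$ is $k$-convex.
\end{lemma}

\begin{proof}
We work on the maximal interval on which $u>0$, $\Phi>0$ and $\ka+a\in\Ga_k$. Constants may depend on $\cM$, $\al$ and $\de$, but not on $\tau$. Here $Q$, $Q^{ij}$ and $T$ are evaluated at $\ka+a$.

At a maximum of $|x|$ we have $\Phi\ge|x|^{-1}-2|X|\ge\frac12|x|^{-1}$. Hence $|x|\le\rho e^{2\tau}<2\rho$. As the flow expands, it stays in $K$. Consequently
\[
Q\ge c_0:=\min_K|X|-\de>0.
\]

With $t$ frozen, a normal variation of speed $w$ changes $\Phi$ at the rate $-\cD w-Sw$, by \eqref{var}, where
\begin{align*}
\cD&=Q^{ij}\nabla_i\nabla_j+(1-t)T\ip{X}{\nabla\,\cdot\,},\\
S&=Q^{ij}(h^2)_{ij}-(1-t)T\ip{D_\nu X}{\nu}+D_\nu|X|.
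\end{align*}
Since $T\le k$, we have $|S-Q^{ij}(h^2)_{ij}|\le C$, and so $S\ge-C$. The function $\Phi-\de$ has degree $-1$ under dilations of the hypersurface, which means that
\[
-\cD u-Su+\ip{x}{\nabla\Phi}=\de-\Phi.
\]
Put $\cL'=\tau^{-1}\Phi^2\partial_t-\cD$. From $\tau^{-1}\Phi^2\partial_tu=\Phi+\ip{x}{\nabla\Phi}$ and $\tau^{-1}\Phi^2\partial_tV=-\partial_t\Phi$ we obtain
\[
\cL'u=Su+\de,\qquad \cL'V=SV+T\ip{X}{\nu}.
\]
Thus $\cL'u\ge\de-Cu$, and the maximum principle gives $u\ge c>0$. This bounds the gradient of the radial function, and hence the area. At a spatial maximum of $V/u$ we have $u\,\cL'(V/u)\le k\al-\de V/u$. So $V\le C$, that is, $\Phi\ge\tau/C$.

Where $\ka_1>0$, \eqref{hess} gives
\[
\nabla_1\nabla_1a\le(1-t)\ip{X}{\nabla h_{11}}-a\ka_1^2+C(1+\ka_1),
\]
and also $-\nabla_1\nabla_1|X|\le C(1+\ka_1)$. By \eqref{var}, $\tau^{-1}\Phi^2\partial_th\le\nabla^2\Phi$. Now apply \eqref{simons}. The terms containing $\ka_1^2$ combine by Euler's identity $Q^{ij}h_{ij}+Ta=Q$, and we get
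\[
\cL'h_{11}\le S\ka_1-Q\ka_1^2+C(1+\ka_1).
\]
At a spatial maximum of $\ka_1/u$, therefore,
\[
u\,\cL'(h_{11}/u)\le-c_0\ka_1^2+C(1+\ka_1).
\]
Hence $\ka_1\le C$. By \eqref{compact}, $\ka+a$ stays in a compact subset of $\Ga_k$ independent of $\tau$. For each fixed $\tau$, (R) now gives existence on $[0,1]$.
\end{proof}

\begin{prop}\label{prop-deform}
Let $\La=2k\al$. For all small $\de>0$ there is a domain $\Omega'$ with star-shaped, $k$-convex boundary such that $\cB(\Omega')\ge2\La\cA(\Omega')$ and
\[
\cA(\Omega')\ge\cA(\Omega)-O(\de),\qquad
(\cB-\La\cA)(\Omega')\le(\cB-\La\cA)(\Omega)+O(\de).
\]
\end{prop}

\begin{proof}
Along \eqref{aux} we have $|a|\le|X|\le\al$, so $\hat\ka\in\Ga_k$. Since $1\le T\le k$,
\[
\al-a\le Q(\hat\ka)-Q(\ka+a)\le2k\al.
\]
It follows that $F+\de\ge\Phi>0$ and $F-\La\le\Phi$. Thus $\cA+\de\cZ$ is nondecreasing, and by \eqref{newton},
\begin{align*}
\frac d{dt}\big(\cB-\La\cA+\de(\cA-\La\cZ)\big)
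&\le\int P_0(F+\de)(F-\La)\frac\tau\Phi\\
&\le\tau\int(P_1+\de P_0)\le C\tau,
\end{align*}
where $C$ is independent of $\tau$ by Lemma~\ref{lem-aux}. Choose $\tau$ so small that $C\tau\le\de$ and $\rho e^{2\tau}\le1/(2\La)$. Let $\Omega'$ be the domain bounded by $\cM_1$.

On $\cM_1$ we have $u\le1/(2\La)$ and $E_0,\dots,E_k>0$. So \eqref{mink} gives $2\La\ti W_j\le\ti W_{j+1}$ for $0\le j\le k$. Hence $2\La\cZ\le\cA$ and $2\La\cA\le\cB$ for $\Omega'$. In particular $(\cA-\La\cZ)(\Omega')\ge0$, and therefore
\begin{align*}
\Big(1+\frac\de{2\La}\Big)\cA(\Omega')&\ge(\cA+\de\cZ)(\Omega),\\
(\cB-\La\cA)(\Omega')&\le(\cB-\La\cA)(\Omega)+\de(\cA-\La\cZ)(\Omega)+\de.\qedhere
\end{align*}
\end{proof}

\section{Quermassintegral inequalities}
We say that $\Omega$ satisfies $I(\al,k)$ if $\cA_{\al,k}(\Omega)>0$ and \eqref{ineq} holds. A sign change argument of Chebyshev type allows us to increase $\al$.

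\begin{lemma}\label{lem-raise}
Let $0\le\al_0<\al$. If $\Omega$ satisfies $I(\al_0,j)$ for $j=1,\dots,k$, then it satisfies $I(\al,k)$. Moreover, equality in $I(\al,k)$ implies equality in $I(\al_0,k)$.
\end{lemma}

\begin{proof}
Write $\cA_j=\cA_{\al_0,j}$ for $1\le j\le k+1$, so that $\cA_{j+1}=\cB_{\al_0,j}+\al_0\cA_j$. Define $R_j>0$ by $\cA_j(\Omega)=\cA_j(B_{R_j})$. Then $I(\al_0,j)$ says that $R_j\le R_{j+1}$. With $c_j=\binom{k-1}{j-1}(\al-\al_0)^{k-j}$ and $c_0=0$, the binomial theorem gives
\[
\cA_{\al,k}=\sum_{j=1}^kc_j\cA_j,\qquad
\cB_{\al,k}+\al_0\cA_{\al,k}=\sum_{j=1}^kc_j\cA_{j+1}.
\]
Choose $R$ with $\cA_{\al,k}(\Omega)=\cA_{\al,k}(B_R)$, and put $t_j=\cA_j(\Omega)-\cA_j(B_R)$. Then $t_j$ has the sign of $R_j-R$, and $\sum_{j=1}^kc_jt_j=0$. Let $\ell\le k$ be the first index with $t_\ell\ge0$. The ratios
\[
d_j=\frac{c_{j-1}}{c_j}=(\al-\al_0)\frac{j-1}{k+1-j}
\]
increase with $j$, so $(d_j-d_\ell)t_j\ge0$ for $1\le j\le k$. Hence
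\[
\cB_{\al,k}(\Omega)-\cB_{\al,k}(B_R)=\sum_{j=1}^kc_jt_{j+1}
=t_{k+1}+\sum_{j=1}^k(d_j-d_\ell)c_jt_j\ge t_{k+1}\ge0.
\]
Equality forces $R_{k+1}=R\le R_\ell\le R_k$, and so $R_k=R_{k+1}$.
\end{proof}

A domain with star-shaped, $k$-convex boundary satisfies $I(0,j)$ for all $j\le k$, by Section~\ref{sec-flow}. It therefore satisfies $I(\al,k)$ for every $\al\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm-ineq}]
The hypotheses for $k$ imply those for every $j\le k$. By Lemma~\ref{lem-raise}, we may thus assume that $\al=\al_0$.

(i) \emph{The inequality.} We argue by induction on $k$. We have $\cA(\Omega)>0$: this is clear for $k=1$, and for $k>1$ it follows from $I(\al,k-1)$ and $\cA_{\al,k}=\cB_{\al,k-1}+\al\cA_{\al,k-1}$.

If $y=\cA(B_R)$, then $f'(y)=1/R$ and $f(y)\le2y/R$. Indeed, $\ti W_j(B_R)$ is a fixed multiple of $R^{n+1-j}/(n+1-j)$, and $k\le n-1$. Thus $f'(y)\ge\La$ wherever $f(y)\ge2\La y$, and so
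\[
\varphi(y)=\max\{f(y),2\La y\}-\La y
\]
is nondecreasing. The domain $\Omega'$ of Proposition~\ref{prop-deform} satisfies $I(\al,k)$ and $\cB\ge2\La\cA$. Hence
\[
(\cB-\La\cA)(\Omega)+O(\de)\ge(\cB-\La\cA)(\Omega')
\ge\varphi\big(\cA(\Omega')\big)\ge\varphi\big(\cA(\Omega)-O(\de)\big).
\]
Letting $\de\to0$ gives \eqref{ineq}.

(ii) \emph{Equality.} We use the variational argument of \cite{GL09}, as in \cite{HI24}. The open set $\cM_+=\{F>0\}$ contains the point of $\cM$ farthest from the origin. Small variations with compact support in $\cM_+$ preserve the hypotheses. If equality holds, the first variation of $\cB-f(\cA)$ therefore vanishes there, so
\[
P_2=cP_1\quad\text{on }\cM_+,\qquad c=f'(\cA(\Omega))>0.
\]
By \eqref{newton}, $F\ge c$ on $\cM_+$. So $\cM_+$ is closed, and $\cM_+=\cM$. Now \eqref{mink} gives
\[
\int(F-c)P_0=\int(P_1-cP_0)=\int u(P_2-cP_1)=0.
\]
Thus $F\equiv c$ and $P_2=FP_1$. Every point of $\cM$ is then umbilic, and $\Omega$ is a ball.
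\end{proof}

\end{document}
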